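\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\r{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Bernstein problem for singular minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $\alpha>1$, every entire solution of the $\alpha$-singular minimal surface equation in the plane is rotational. No condition of growth, stability or convexity is assumed. The result follows from a structure theorem valid for all $\alpha>0$: a graph that is closed in $\r^3$ is either rotational, or it is symmetric about a vertical plane and meets that plane at bounded height. In the second case its domain is a strip if $\alpha>1$ and the whole plane if $\alpha\leq1$. Finally, we construct periodic graphs of the second type that are not cylinders.
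\end{abstract}

\maketitle

\section{Introduction}

Fix a real number $\alpha$ and consider, for surfaces $M$ in the halfspace $\r^3_+=\{z>0\}$, the potential energy $\int_Mz^\alpha\,dM$. Its critical points are the {\it $\alpha$-singular minimal surfaces}. They are characterized by
\begin{equation}\label{mean}
2H=\alpha\frac{\langle N,e_3\rangle}{z},
\end{equation}
where $H$ is the mean curvature, $N$ is the Gauss map and $e_3=(0,0,1)$. For the graph of a positive function $u$ on a domain $\Omega\subset\r^2$, the equation reads
\begin{equation}\label{eq}
\operatorname{div}\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=\frac{\alpha}{u\sqrt{1+|Du|^2}}.
\end{equation}
Throughout, $\alpha>0$. We say that the graph is {\it proper} if it is a closed subset of $\r^3$, that is, if $u\to\infty$ at every point of $\partial\Omega$. In particular, entire graphs are proper.

The value $\alpha=1$ describes a heavy surface hanging under gravity (\cite{bht}). If $\alpha=n-1$ is an integer, (\ref{eq}) is the symmetric minimal surface equation: it says that $\{(p,\xi)\in\Omega\times\r^n:|\xi|=u(p)\}$ is a minimal hypersurface of $\r^{n+2}$ (\cite{fs}).

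Two families of proper graphs come from ordinary differential equations (\cite{dg,lo1}). The first consists of the entire rotational graphs, which we call {\it bowls}. There is only one up to dilations and horizontal translations, and it is asymptotic to the cone
$$\mathcal C=\{z=\sqrt{\alpha}\sqrt{x^2+y^2}\}.$$
The second consists of the {\it catenary cylinders} $u=u(x)$. These are entire if $\alpha\leq1$ and are defined on a strip if $\alpha>1$. Their width at a large height $z$ is comparable to
$$g(z)=\int_1^zt^{-\alpha}\,dt .$$

The first question that we consider is the analogue of the problem of Bernstein.

\begin{quote}{\bf Problem A.} {\it Are the bowls and the catenary cylinders the only entire solutions of (\ref{eq})?}\end{quote}

L\'opez \cite{lo2} studied when a compact singular minimal surface has the symmetries of its boundary, and showed that an embedded one spanning a horizontal circle is rotational. Without a boundary, the question becomes the following.

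\begin{quote}{\bf Problem B.} {\it Must a proper singular minimal graph have a symmetry?}\end{quote}

The earlier results that we know on these problems need additional hypotheses. Dierkes \cite{di} obtained non-existence theorems for energy minimizing solutions, and Dierkes and Tennst\"adt \cite{dt} excluded entire solutions of sublinear growth. Simon and Solomon \cite{ss} studied minimal hypersurfaces that are assumed to be asymptotic to a quadratic cone. For convex weights $\varphi(z)$ in place of $\alpha\log z$, bowls and cylinders have been characterized by prescribed asymptotics (\cite{mm,ms}). A classification without such hypotheses exists for translating solitons (\cite{himw,sx,wa}). It rests on the convexity of complete graphs, which fails for (\ref{eq}): for small $\alpha$ even the bowl oscillates around $\mathcal C$.

Our main result answers Problem B affirmatively.

\begin{theorem}\label{t-main}
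Let $\alpha>0$ and let $M$ be a proper $\alpha$-singular minimal graph. After a horizontal rigid motion, exactly one of the following holds.
\begin{enumerate}
\item $M$ is a bowl.
\item $\Omega=(-b,b)\times\r$, where $b<\infty$ if $\alpha>1$ and $b=\infty$ if $\alpha\leq1$. Moreover,
$$u(-x,y)=u(x,y),\qquad u_x>0\ \mbox{ for }x>0,\qquad \sup_yu(0,y)<\infty .$$
If $\alpha\leq 1$, then $|x|/g(u)$ lies between two positive constants for large $|x|$, uniformly in $y$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Bernstein theorem]\label{c-b}
If $\alpha>1$, every entire solution of (\ref{eq}) is a bowl. If $0<\alpha\leq1$, an entire solution is a bowl provided that it tends to infinity at infinity, or that it grows at most linearly.
\end{corollary}

The second alternative in Theorem \ref{t-main} cannot be reduced to the catenary cylinders.

\begin{theorem}\label{t-per}
For every $\alpha>0$ there is a continuous family $u_\epsilon$, $|\epsilon|<\epsilon_*$, of proper solutions of type (2) such that $u_0$ is a catenary cylinder, $u_\epsilon$ is periodic in $y$, and
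$$u_\epsilon(0,y)=1+\epsilon\cos(k_\epsilon y)+o(\epsilon),\qquad k_\epsilon\to k_0>0\quad(\epsilon\to0).$$
\end{theorem}

Thus the answer to Problem A is affirmative if $\alpha>1$ and negative if $\alpha\leq1$, which includes the hanging surface. We do not list all the graphs of type (2), and we do not know whether all of them are periodic.

In Section \ref{s-cone} we show that, seen from far away, $M$ is either $\mathcal C$ or a vertical plane counted twice, and that the first case gives the bowl. The main difficulty is the second case. There the two sheets are joined along a neck of infinite length, whose size is a priori unbounded. In Section \ref{s-decay} we prove a decay estimate for the width of $M$. In Section \ref{s-plane} we bound the neck, deduce the symmetry, and apply the result to convex and to stable graphs. Section \ref{s-per} contains the proof of Theorem \ref{t-per}.

Several ideas come from elsewhere. The convexity of $\Omega$ is proved as Shahriyari \cite{sh} did for translators, and the period estimate for cones is due to Otsuki \cite{ot} for integer $\alpha$. The reflection arguments follow Alexandrov and Schoen \cite{sc}, and the use of tilted planes follows Korevaar, Kusner and Solomon \cite{kks}. Harmonic approximation near a double plane, followed by reflection, also appears in the work of Bi \cite{bi} on minimal surfaces of $\r^3$, where the necks can be avoided by large circles. Theorem \ref{t-per} is modeled on the solutions of Dancer \cite{da}, and the instability of the cylinders behind it was studied by L\'opez \cite{lo3}.

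\section{Preliminaries and the reflection principle}\label{s-pre}

We write points as $X=(p,z)$ with $p=(x,y)$. For a proper graph $M$ we set $u=+\infty$ outside $\Omega$ and $K=\{z>u\}$. We take $N$ pointing upwards and put $\nu=\langle N,e_3\rangle>0$. The letters $c$ and $C$ denote positive constants that may change from line to line.

Equation (\ref{mean}) is invariant under horizontal rigid motions and under dilations from points of $\{z=0\}$. Its solutions are real analytic and satisfy the tangency principle. We use the standard linear elliptic theory of \cite{gt} without further reference.

Let $\Delta_\alpha f=z^{-\alpha}\operatorname{div}_M(z^\alpha\nabla f)$. From (\ref{mean}),
\begin{equation}\label{lap}
\Delta_\alpha x=\Delta_\alpha y=0,\qquad \Delta_\alpha z=\alpha/z .
\end{equation}
The Jacobi operator is $J=\Delta_\alpha+|A|^2+\alpha\nu^2/z^2$, where $A$ is the second fundamental form. It annihilates the normal components of the horizontal Killing fields, and
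\begin{equation}\label{jnu}
J\nu=\alpha\nu/z^2 .
\end{equation}

\begin{lemma}\label{l-up}
Let $\Sigma$ be a singular minimal surface without boundary that is closed in $\r^3_+$. If $(p_0,z_0)\in\Sigma$ and $T>z_0$, there is $(p,T)\in\Sigma$ with $|p-p_0|\leq2T/\sqrt\alpha$. In particular, for a proper graph the set $\{u<T\}$ contains no closed disk of radius $2T/\sqrt\alpha$.
\end{lemma}

\begin{proof}
By (\ref{lap}), the function $f=z^2-\frac\alpha4|p-p_0|^2$ satisfies $\Delta_\alpha f\geq\alpha$, so it has no local maximum. Hence its maximum on the compact set $\Sigma\cap\{f\geq z_0^2,\ z\leq T\}$ is attained at height $T$.
\end{proof}

\begin{proposition}\label{p-est}
Let $M$ be a proper graph. Then:
\begin{enumerate}
\item $|A|\leq C/z$, where $C$ depends only on $\alpha$.
\item $\Omega$ is convex.
\item $\operatorname{area}(M\cap B)\leq\operatorname{area}(\partial B)$ for every bounded convex open set $B\subset\r^3$.
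\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that no such $C$ exists. We have $|2H|\leq\alpha/z$. The usual choice of points of almost maximal curvature, in intrinsic balls of radius $z/2$, gives after rescaling a complete non-flat minimal surface of $\r^3$ with $\nu\geq0$. This is impossible, because the Gauss image of such a surface is dense (\cite{os}).

(2) Let $q\in\partial\Omega$ and let $p_j\in\Omega$ converge to $q$. By (1), the intrinsic balls of any fixed radius around $(p_j,u(p_j))$, translated downwards by $u(p_j)$, subconverge to disks of a plane. This plane is vertical, since otherwise $q\in\Omega$. Every point of the line below it is a limit of points where $u\to\infty$, so this line does not meet $\Omega$. Thus the connected open set $\Omega$ has a supporting line at each boundary point.

(3) Extend $N$ to $\Omega\times\r$ independently of $z$. Then $\operatorname{div}N<0$ by (\ref{eq}). If $B'\Subset B\cap(\Omega\times\r)$ is convex, the divergence theorem on $B'\cap\{z<u\}$ gives
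$$\operatorname{area}(M\cap B')\leq\operatorname{area}(\partial B')\leq\operatorname{area}(\partial B).$$
By (2), such sets $B'$ exhaust $B\cap(\Omega\times\r)$.
\end{proof}

As a consequence, any sequence $M_j$ of proper graphs has a subsequence that converges smoothly on compact subsets of $\r^3_+$, with finite multiplicity, to a singular minimal surface $M_\infty$. The limit is properly embedded in $\r^3_+$, and it may be empty or disconnected. If $\nu$ vanishes at a point of a component of $M_\infty$, then (\ref{jnu}) and the strong maximum principle give $\nu=H=0$ on that component. It is therefore a {\it vertical plane}, by which we mean a set $\ell\times(0,\infty)$ with $\ell$ a line.

We call a component of $\r^3_+\setminus M_\infty$ {\it filled} if each of its compact subsets lies in $K_j$ for large $j$. After passing to a subsequence, the compact subsets of the other components are eventually disjoint from $K_j$. Lemma \ref{l-up}, with $T$ small, shows that
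\begin{equation}\label{slab}
\mbox{no filled component contains a slab between two vertical planes.}
\end{equation}

\begin{lemma}\label{l-two}
Suppose that $M_\infty$ is the vertical plane $x=0$. Then:
\begin{enumerate}
\item $\sup\{|x|:|p|\leq R,\ u_j(p)\leq R\}\to0$ for every $R$.
\item On each compact subset of $\r^3_+$ and for large $j$, we have $K_j=\{h_j^-(y,z)<x<h_j^+(y,z)\}$, where $h^\pm_j\to0$ smoothly and $\pm\partial_zh_j^\pm>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{slab}), neither side of the plane is filled. This proves (1), because $u_j(p)\leq R$ implies $(p,R+1)\in K_j$. It also shows that the multiplicity is even. Proposition \ref{p-est}(3), applied to thin boxes, shows that the multiplicity is at most two. The signs in (2) express that $\nu>0$.
\end{proof}

We will use the Alexandrov method in the following form. Let $\ell\subset\r^2$ be a line with unit normal $e$, let $p\mapsto p^*$ be the reflection about $\ell$, and define on $\Omega\cap\Omega^*$
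$$D_\ell(p)=\int_0^1\partial_eu\big(p^*+t(p-p^*)\big)\,dt .$$
This function is continuous in $(p,\ell)$. If $D_\ell(p)=0$, we call the segment $[p^*,p]$ a {\it chord} of $\ell$, of {\it height} $u(p)$. So either $p\neq p^*$ and $u(p)=u(p^*)$, or $p\in\ell$ and $\partial_eu(p)=0$.

\begin{lemma}[Reflection principle]\label{l-ref}
If $\ell$ has a chord and $u$ is not symmetric about $\ell$, then every line close enough to $\ell$ has a chord close to the given one.
\end{lemma}

\begin{proof}
The function $u(p)-u(p^*)=\langle p-p^*,e\rangle D_\ell(p)$ solves a homogeneous linear elliptic equation. Suppose that $D_\ell$ does not change sign near the given zero. The strong maximum principle, or the Hopf lemma if the zero lies on $\ell$, shows that $u(p)=u(p^*)$ on an open set. Then $u$ is symmetric, by analyticity and properness. So $D_\ell$ takes both signs in every neighborhood of the zero, and in a fixed small disk this persists when $\ell$ is perturbed.
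\end{proof}

\section{Singular minimal graphs asymptotic to a cone}\label{s-cone}

From now on $M$ is a proper graph. We begin with its limits under dilations.

\begin{proposition}\label{p-cone}
Either $M/R\to\mathcal C$ as $R\to\infty$, or every subsequential limit of $M/R$ is a vertical plane through the origin.
\end{proposition}

\begin{proof}
By (\ref{lap}), $\Delta_\alpha|X|^2=2(2+\alpha)$. This gives the monotonicity formula
$$\Theta(R_2)-\Theta(R_1)=\int_{M\cap(B_{R_2}\setminus B_{R_1})}\frac{z^\alpha\langle X,N\rangle^2}{|X|^{4+\alpha}}$$
for $\Theta(R)=R^{-2-\alpha}\int_{M\cap B_R}z^\alpha$. Since $\Theta\leq4\pi$ by Proposition \ref{p-est}, every limit is a cone. It is not empty, by Lemma \ref{l-up}.

A component of its link is a properly embedded geodesic of the open hemisphere, for the round metric multiplied by $z^{2\alpha}$. Let $(r,\theta)$ be polar coordinates for $p$, and let a dot denote the derivative with respect to round arc length. By Clairaut's relation, $z^\alpha r^2\dot\theta$ is constant. If this constant is zero, we obtain a vertical plane. Otherwise the geodesic stays in a compact annulus, so it is a simple closed curve along which $\theta$ is monotone. The cone is then $z=rf(\theta)$, with $f>0$ and $2\pi$-periodic.

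{\it Claim.} The function $f$ is constant.

Suppose not. Clairaut's relation reads
$$1+f^2+f'^2=E\left(\frac{f^2}{1+f^2}\right)^\alpha$$
for a constant $E>0$. Put $q=f^2$ and $\psi(q)=q^{\alpha+1}(1+q)^{-\alpha}$. Then $q'^2=4(E\psi(q)-q-q^2)$, and hence
$$q'''+\big(4-2E\psi''(q)\big)q'=0,\qquad \psi''(q)=\frac{\alpha(\alpha+1)q^{\alpha-1}}{(1+q)^{\alpha+2}}>0 .$$
So the zeros of $f'$ are simple and, by Sturm comparison, more than $\pi/2$ apart.

On the other hand, consider the functions $\xi=r\cos(\theta-\theta_0)$ and $\zeta=\langle N,e_3\times X\rangle$. Both are homogeneous of degree one on the cone, $\Delta_\alpha\xi=0$ and $J\zeta=0$. Thus, on the link,
$$(z^\alpha\dot\xi)^{\cdot}+(1+\alpha)z^\alpha\xi=0,\qquad (z^\alpha\dot\zeta)^{\cdot}+\Big(1+\alpha+|A|^2+\frac{\alpha\nu^2}{z^2}\Big)z^\alpha\zeta=0 .$$
The zeros of $\zeta$ are those of $f'$. By Sturm comparison again, $f'$ vanishes in every open interval of length $\pi$. The number of zeros in a period is therefore even, greater than $2$ and less than $4$. This contradiction proves the claim.

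Now (\ref{eq}) gives $f=\sqrt\alpha$. Any two of the cones that we have found intersect, so each limit is either $\mathcal C$ or a single vertical plane. The function $R\mapsto\operatorname{dist}(e_3,M/R)$ is continuous, and its only possible limit values are $\operatorname{dist}(e_3,\mathcal C)>0$ and $0$. Hence only one of them occurs.
\end{proof}

\begin{theorem}\label{t-bowl}
If $M/R\to\mathcal C$, then $M$ is a bowl.
\end{theorem}

\begin{proof}
Since $M$ is a graph, $u(Rp)/R\to\sqrt\alpha|p|$ smoothly away from the origin. Since $\Omega$ is convex, $\Omega=\r^2$. Write $u=r(\sqrt\alpha+v(t,\theta))$ with $t=\log r$. Then $v$ and all its derivatives tend to zero as $t\to\infty$, and (\ref{eq}) becomes
\begin{equation}\label{cyl}
v_{tt}+(2+\alpha)v_t+(1+\alpha)(v_{\theta\theta}+2v)=Q .
\end{equation}
Here $Q$ is a smooth function of $(v,Dv,D^2v)$ that vanishes to second order at zero. For $Q=0$, the function $e^{\gamma t+ik\theta}$ is a solution if and only if
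\begin{equation}\label{roots}
(\gamma+1)(\gamma+1+\alpha)=(1+\alpha)(k^2-1).
\end{equation}
The root $\gamma=-1$ occurs only for $k=\pm1$. Every other root is positive or has real part less than $-1-\sigma$, for some fixed $\sigma\in(0,1/2)$. In particular, a bounded solution of the homogeneous equation on $t>0$ is at most $C_0e^{-t}$ times its supremum.

Let $\eta(t)=\sup_{t'\geq t}|v|$. By elliptic estimates, each derivative of $v$ is $O(\eta(t))$ on $[t+1,\infty)$. So translates of $v$, divided by $\eta$, subconverge to bounded solutions of the homogeneous equation. This gives
$$\eta(t+T)\leq(C_0e^{-T}+o(1))\,\eta(t)\qquad(t\to\infty)$$
for every $T\geq1$. Taking $T$ large, we get $v=O(e^{-3t/4})$, and so $Q=O(e^{-3t/2})$, with all derivatives. Solving (\ref{cyl}) in each Fourier mode by variation of constants, we find
$$v=e^{-t}(c_1\cos\theta+c_2\sin\theta)+O(e^{-(1+\sigma)t}),$$
again with derivatives. A horizontal translation removes the first term, and then
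\begin{equation}\label{exp}
u=\sqrt\alpha|p|+\tilde u,\qquad|\tilde u|+|p||D\tilde u|\leq C|p|^{-\sigma}\quad\mbox{for large }|p| .
\end{equation}

Let $[p^*,p]$ be a chord of the line $\langle\cdot,e\rangle=\lambda>0$, with $|p|\geq|p^*|$ and length $2\tau$. If $|p|$ is large, then $|p^*|\geq|p|/2$, because $u(p^*)=u(p)$. Since $|p|^2-|p^*|^2=4\lambda\tau$, (\ref{exp}) yields
$$\frac{2\sqrt\alpha\,\lambda\tau}{|p|}\leq\sqrt\alpha(|p|-|p^*|)=\tilde u(p^*)-\tilde u(p)\leq\frac{C\tau}{|p|^{1+\sigma}} .$$
Thus $\lambda|p|^\sigma\leq C$ if $\tau>0$. If $\tau=0$, the same bound follows from $\partial_eu(p)=0$.

Since also $\lambda\leq|p|$, the chords with $\lambda\geq\lambda_0>0$ form a compact set. In particular, $u$ is not symmetric about any of these lines. If one of them had a chord, there would be a largest such $\lambda$, contrary to Lemma \ref{l-ref}.

We conclude that only lines through the origin have chords. Restrict $u$ to any line. It tends to infinity at both ends, and its only critical point is the point closest to the origin. This point is also the midpoint of any two points of equal height. Hence $u$ depends only on $|p|$.
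\end{proof}

\section{A decay estimate for the width}\label{s-decay}

Where $M$ is a graph $x=h(y,z)$, equation (\ref{mean}) is
\begin{equation}\label{heq}
\operatorname{div}\big(z^\alpha F(Dh)\big)=0,\qquad F(\xi)=\frac{\xi}{\sqrt{1+|\xi|^2}} .
\end{equation}
Its linearization at zero is $\mathcal L_0=\partial_y^2+\partial_z^2+\frac\alpha z\partial_z$. For a function $\psi(y,z)$ we have, on such a graph,
\begin{equation}\label{flux}
\langle\nabla x,\nabla\psi\rangle\,dM=F(Dh)\cdot D\psi\,dy\,dz .
\end{equation}
We need two facts about linear equations in the halfplane $z>0$.

\begin{lemma}\label{l-liou}
Let $1\leq\mu<\min\{2,1+\alpha\}$. Suppose that $v$ is smooth on $z>0$, that $|Dv|\leq C(1+|y|+z)^nz^{-\mu}$ for some $n$, and that $v=o(y^2)$ as $|y|\to\infty$ for each fixed $z$. If
$$\int_{z>0}z^\alpha Dv\cdot D\psi=0\qquad\mbox{for all }\psi\in C_c^\infty(\r^2),$$
then $v=c_1y+c_2$.
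\end{lemma}

\begin{proof}
It suffices to prove this for the mollifications of $v$ in $y$. So we may assume that all the $y$-derivatives of $v$ satisfy the same hypotheses. The weak equation then gives
\begin{equation}\label{neu}
z^\alpha v_z=-\int_0^zt^\alpha v_{yy}\,dt,
\end{equation}
and the same holds for each $\partial_y^kv$. Hence $\partial_y^kv_z=O(z^{1-\mu})$ near $z=0$. As $\mu<2$, each $\partial_y^kv$ is bounded near $z=0$, with polynomial growth. Using (\ref{neu}) again, it is Lipschitz up to $z=0$.

We may therefore iterate the Caccioppoli inequality on halfdisks $B_R^+$:
$$\int_{B_R^+}z^\alpha|\partial_y^kv|^2\leq C_kR^{-2k}\int_{B^+_{2^kR}}z^\alpha v^2 .$$
For large $k$ the right hand side tends to zero as $R\to\infty$. So $v$ is a polynomial in $y$, of degree at most one by the growth assumption. Finally $v_z=0$ by (\ref{neu}).
\end{proof}

Set $\Lambda=\sqrt{2+6/\alpha}$.

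\begin{lemma}\label{l-bar}
Given $\delta\in(0,1]$, there are $\epsilon_1,C>0$ with the following property. Let $R\geq2$. Let $s>0$ be nondecreasing in $z$ and solve $\mathcal Ls=\mathcal A^{ij}s_{ij}+\mathcal B^is_i=0$ on the rectangle $[-\Lambda R,\Lambda R]\times[1,R]$, where
$$|\mathcal A-I|+z|\mathcal B-(0,\alpha/z)|\leq\epsilon_1z^{-\delta}.$$
Let $s_{\min}$ and $s_{\max}$ be the extreme values of $s$ on the top side. Then:
\begin{enumerate}
\item $s_{\min}\leq Cg(R)\,s(0,2)$.
\item There is $y_1$ with $s(y_1,1)\geq s(0,1)$ and $s_z(y_1,1)\leq Cs_{\max}/g(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$g_\pm(z)=\int_1^zt^{-\alpha}\exp(\pm t^{-\delta})\,dt,\qquad \Psi=\frac{y^2}{R^2}-\frac6\alpha\,\frac{z-1}{R}.$$
The functions $g_\pm$ are comparable to $g$, and $\mathcal L_0g_\pm=\mp\delta z^{-1-\delta}g_\pm'$. For small $\epsilon_1$ it follows that $\mathcal Lg_+\leq0\leq\mathcal Lg_-$. Also $\mathcal Lz\geq\alpha/(2z)$ and $\mathcal L(y^2/R^2)\leq3/(Rz)$, so $\mathcal L\Psi\leq0$.

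The subsolution $\Lambda^{-2}s_{\min}\big(g_-(z)/g_-(R)-\Psi\big)$ is at most $s_{\min}$ on the top side and at most $0$ on the other sides. Hence it lies below $s$, and evaluating at $(0,2)$ gives (1).

For (2), use the supersolution $B=s_{\max}\big(\Psi+\Lambda^2g_+(z)/g_+(R)\big)$. Since $g_+$ is concave, $g_+(z)/g_+(R)\geq(z-1)/R$. Therefore
$$B\geq s_{\max}\left(\frac{y^2}{R^2}+\frac{2g_+(z)}{g_+(R)}\right),$$
and so $B\geq s_{\max}\geq s$ on the top and lateral sides. As $B(0,1)=0$, the maximum of $s-B$ is at least $s(0,1)$, and it is attained at a point $(y_1,1)$. There $s\geq s(0,1)$ and $s_z\leq B_z\leq Cs_{\max}/g(R)$.
\end{proof}

We now measure the width of $M$. For $a\in\Omega$ and $r\geq u(a)$, let
$$S(a,r)=\{p:|p-a|\leq r,\ u(p)\leq r\}.$$
Let $w(a,r)$ be the least number such that $S(a,r)$ lies within distance $w(a,r)$ of some line through $a$. We call such a line {\it optimal}. Put
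$$\omega(a,r)=\sup_{R\geq r}\frac{w(a,R)}{R},$$
and say that $(a,r)$ is {\it $\epsilon$-flat} if $u(a)\leq r$ and $\omega(a,r)\leq\epsilon$.

Suppose that $(0,1)$ is $\epsilon_j$-flat for $M_j$, with $\epsilon_j\to0$. Any limit $M_\infty$ is non-empty by Lemma \ref{l-up}, and each bounded part of it lies in a vertical plane through the origin. So $M_\infty$ is such a plane, and Lemma \ref{l-two} applies. In particular, if $(a,r)$ is $\epsilon$-flat with $\epsilon$ small, then $S(a,r)$ has a point at distance at least $r/2$ from $a$. It follows that
\begin{equation}\label{tilt}
\mbox{optimal lines for $r$ and for $r'\in[r,2r]$ make an angle at most $C\omega(a,r)$.}
\end{equation}

\begin{proposition}\label{p-decay}
There are $\epsilon_0>0$ and $L\geq4$, depending only on $\alpha$, such that $\omega(a,Lr)\leq\frac12\omega(a,r)$ whenever $(a,r)$ is $\epsilon_0$-flat. Consequently, with $\delta=\log2/\log L$,
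\begin{equation}\label{decay}
\omega(a,R)\leq2(r/R)^\delta\,\omega(a,r)\qquad(R\geq r).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that, for a given $L$, no $\epsilon_0$ works. After translations and dilations we find graphs $M_j$ and numbers $\omega_j\to0$ with
$$u_j(0)\leq1,\qquad w_j(0,R)\leq\omega_jR\ \mbox{ for }R\geq1,\qquad w_j(0,L)\geq\omega_jL/2 .$$
Rotate so that $x=0$ is optimal for $S_j(0,1)$. By (\ref{tilt}),
\begin{equation}\label{log}
|x|\leq C\omega_jR\log(2R)\quad\mbox{on }S_j(0,R),\quad R\geq1 .
\end{equation}
Let $h^\pm_j$ be as in Lemma \ref{l-two}. By (\ref{heq}), (\ref{log}) and interior estimates, $h_j^\pm/\omega_j$ subconverge smoothly on $z>0$ to solutions $v^\pm$ of $\mathcal L_0v^\pm=0$. They satisfy
\begin{equation}\label{growth}
|v^\pm|+z|Dv^\pm|\leq C(1+|y|+z)\log(2+|y|+z),
\end{equation}
with $C$ independent of $L$.

{\it Claim.} $v^++v^-=c_1y+c_2$.

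Let $\psi\in C_c^\infty(\r^2)$, and let $M_j'$ be the part of $M_j\cap\{|x|\leq1\}$ over the support of $\psi$. In the proof of the claim, constants depend on $\psi$. The set $M_j'$ is compact and lies in $\{|x|\leq C\omega_j\}$. So (\ref{lap}) gives
$$\int_{M_j'}z^\alpha\langle\nabla x,\nabla\psi\rangle=0 .$$
We estimate the contribution of small heights. By the curvature bound, the interior gradient estimate for $\Delta_\alpha x=0$ applies on intrinsic disks of radius $cz$. It gives $|\nabla x|\leq\min\{1,C\omega_j/z\}$. By Proposition \ref{p-est}(3), the area of $M_j'\cap\{z\leq t\}$ is at most $C(t+\omega_j)$. Adding over dyadic ranges of heights,
$$\int_{M_j'\cap\{z\leq t\}}z^\alpha|\nabla x|\leq Ct^\alpha\omega_j .$$
On $z>t$ we use (\ref{flux}), divide by $\omega_j$ and let $j\to\infty$. This gives
$$\Big|\int_{z>t}z^\alpha D(v^++v^-)\cdot D\psi\Big|\leq Ct^\alpha .$$
Letting $t\to0$, the claim follows from Lemma \ref{l-liou} with $\mu=1$.

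By (\ref{growth}), $|c_2|\leq C$. The difference $s=v^+-v^-$ is nonnegative and nondecreasing in $z$, and $s(0,2)\leq C$. By Harnack's inequality and Lemma \ref{l-bar}(1), we have $s(y,L)\leq Cg(L)$ for $|y|\leq L$. Thus
$$|v^\pm(y,L)-c_1y/2|\leq C(1+g(L))\qquad(|y|\leq L).$$
Every point of $S_j(0,L)$ satisfies $h_j^-(y,L)\leq x\leq h_j^+(y,L)$. Comparing with the line $x=\omega_jc_1y/2$, we obtain $w_j(0,L)\leq C(1+g(L))\omega_j$ for large $j$, with $C$ independent of $L$. Since $g(L)=o(L)$, this is a contradiction if $L$ is large.
\end{proof}

\section{Singular minimal graphs asymptotic to a double plane}\label{s-plane}

In this section we assume, until Theorem \ref{t-main} is proved, that every subsequential limit of $M/R$ is a vertical plane. By Lemma \ref{l-two}, $\omega(a,r)\to0$ as $r\to\infty$ for every $a\in\Omega$. By (\ref{tilt}) and (\ref{decay}), the optimal lines converge. So the limit plane is unique, and we take it to be $x=0$. Summing (\ref{tilt}) over dyadic scales, we obtain for every $\epsilon$-flat pair $(a,r)$
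\begin{equation}\label{strip}
|x-x(a)|\leq C\omega(a,r)\,r\quad\mbox{on }S(a,r).
\end{equation}
Here and below, $\epsilon\leq\epsilon_0$ is a small constant that depends only on $\alpha$.

By Lemma \ref{l-two}, each line $\r\times\{y\}$ meets $\Omega$, and $u\to\infty$ at both of its ends. Let $a_y$ be a point of this line where $u$ is least. Write $\omega(y,z)=\omega(a_y,z)$ and define the {\it neck size}
$$\rho(y)=\inf\{r:(a_y,r)\mbox{ is $\epsilon$-flat}\},\qquad\rho^*(R)=\sup_{|y|\leq R}\rho(y).$$
Then $\rho^*(R)=o(R)$. Indeed, fix $\eta>0$. For large $R$ and $|y|\leq R$, Lemma \ref{l-two} gives $u(a_y)\leq\eta R$, and it gives $|x|=o(r)$ on $S(a_y,r)$, uniformly for $r\geq\eta R$.

Let $\Gamma=1+3/\sqrt\alpha$ and $r>\rho(y_0)$. If $\epsilon$ is small, the following holds over the rectangle $|y-y_0|\leq\Gamma r$, $r/4\leq z\leq2r$. The set $\{x:u(x,y)<z\}$ is a non-empty interval $(h^-(y,z),h^+(y,z))$, we have $\pm h^\pm_z>0$, and
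\begin{equation}\label{sheets}
|h^\pm-x(a_{y_0})|+r|Dh^\pm|+r^2|D^2h^\pm|\leq C\omega(y_0,r)\,r .
\end{equation}
In fact, (\ref{strip}) at all scales larger than $r$ confines $K$, over a slightly larger rectangle, to $|x-x(a_{y_0})|\leq C\omega(y_0,r)r$. Lemma \ref{l-two} and compactness give the two sheets, and interior estimates for (\ref{heq}) give the bounds on their derivatives.

Let $s=h^+-h^-$. For $z>\rho(y)$ we have
\begin{equation}\label{sup}
s(y,z)\leq C\omega(y,z)\,z,\qquad\frac{\epsilon\rho(y)}{2z}\leq\omega(y,z)\leq2\epsilon\Big(\frac{\rho(y)}{z}\Big)^\delta .
\end{equation}
The upper bounds come from (\ref{sheets}) and (\ref{decay}). For the lower bound, note that the sheets reach down to height $r/4$ for every $r>\rho(y)$, so $u(a_y)\leq\rho(y)/4$. Hence $\omega(y,\rho(y)/2)>\epsilon$. Moreover $r\,\omega(y,r)\leq z\,\omega(y,z)$ for $r\leq z$, because $w$ is nondecreasing.

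Subtracting the equations for $h^+$ and $h^-$, we see that $s$ solves $\mathcal A^{ij}s_{ij}+\mathcal B^is_i=0$ on $z>\rho(y)$, where for small $\epsilon$
\begin{equation}\label{coef}
|\mathcal A-I|+z|\mathcal B-(0,\alpha/z)|\leq C\omega(y,z)^2\leq\epsilon_1\Big(\frac{\rho(y)}{z}\Big)^\delta .
\end{equation}

The next lemma says that near the neck the sheets separate at a definite rate.

\begin{lemma}\label{l-open}
For every $\eta>0$ there is $c>0$ such that $s_z(y,z)\geq c$ whenever $z>\rho(y)$ and $\omega(y,z)\geq\eta$.
\end{lemma}

\begin{proof}
Suppose that $s_z\to0$ along a sequence of such points. Translate $a_y$ to the origin, dilate so that $z=1$, and pass to a limit $M_\infty$ of the resulting graphs $M_j$. The two sheets over $\{z\geq1,\ |y|\leq\Gamma z\}$ converge by (\ref{sheets}). Since $s_z=|h_z^+|+|h_z^-|$, the function $\nu$ vanishes at a point of each limit sheet. So these lie in vertical planes $P^\pm\subset M_\infty$. By Lemma \ref{l-up}, every component of $M_\infty$ has points with $z>1$ and $|y|<\Gamma z$. Therefore $M_\infty=P^+\cup P^-$.

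If $P^+\neq P^-$, the planes are parallel and the slab between them is filled, contrary to (\ref{slab}). If $P^+=P^-$, this plane contains the $z$-axis, and Lemma \ref{l-two} gives $w_j(0,L)\to0$. But Proposition \ref{p-decay} implies
$$\eta\leq\omega_j(0,1)=\sup_{1\leq R\leq L}\frac{w_j(0,R)}{R}\leq w_j(0,L),$$
a contradiction.
\end{proof}

\begin{proposition}\label{p-neck}
The neck size $\rho$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\rho^*(R)\to\infty$, and let $\Lambda'=\Lambda+2$. Since $\rho^*(R)=o(R)$, there are $R_j\to\infty$ with $\rho^*(\Lambda'R_j)\leq\Lambda'\rho^*(R_j)$. Put $z_j=2\rho^*(\Lambda'R_j)$, so that $z_j\to\infty$ and $z_j=o(R_j)$. Choose $|y_j|\leq R_j$ with $\rho(y_j)\geq z_j/(4\Lambda')$. By (\ref{sup}) and Lemma \ref{l-open}, $s_z(y_j,z)\geq c$ for $z_j/2<z<z_j$. Hence $s(y_j,z_j)\geq cz_j$.

By (\ref{coef}), after a dilation by $1/z_j$, Lemma \ref{l-bar} applies on the two rectangles
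$$\{|y-y_j|\leq\Lambda R_j,\ z_j\leq z\leq R_j\},\qquad\{|y|\leq\Lambda R_j,\ z_j\leq z\leq R_j\}.$$
By Harnack's inequality, $s$ is comparable to $s(0,R_j)$ on both top sides. Item (2) of the lemma on the first rectangle, and item (1) on the second, give $y_j'$ such that $s(y_j',z_j)\geq cz_j$ and
$$s_z(y_j',z_j)\leq\frac{C\,s(0,R_j)}{z_j\,g(R_j/z_j)}\leq\frac{C\,s(0,2z_j)}{z_j}\leq C\omega(0,2z_j)\longrightarrow0 .$$
However, $\omega(y_j',z_j)\geq c$ by (\ref{sup}). This contradicts Lemma \ref{l-open}.
\end{proof}

After a dilation we assume that $\rho<1$. Then, for $z\geq1$ and all $y$,
\begin{equation}\label{unif}
|Dh^\pm|+z|D^2h^\pm|+s/z\leq C\epsilon z^{-\delta}.
\end{equation}
Apply Lemma \ref{l-bar} on the rectangles centered at $y=0$. The point $y_1$ in item (2) has $s(y_1,1)\geq s(0,1)$. So $s_z(y_1,1)\geq c$, independently of $R$, by (\ref{sup}) and Lemma \ref{l-open}. Together with item (1) and Harnack's inequality, this gives
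\begin{equation}\label{sg}
c\,g(R)\leq s(0,R)\leq Cg(R)\qquad(R\geq2).
\end{equation}

Next we study the sum $m=h^++h^-$.

\begin{proposition}\label{p-mid}
As $z\to\infty$, $m(y,z)$ converges to a constant, uniformly in $y$.
\end{proposition}

\begin{proof}
Fix $1<\mu<\min\{2,1+\alpha\}$. It is enough to prove that $|Dm|\leq Cz^{-\mu}$. Indeed, $m(\cdot,z)$ then converges uniformly, and its derivative tends to zero.

Since $F$ is odd, $F(Dh^+)+F(Dh^-)=\mathcal M\,Dm$ for a matrix $\mathcal M$ with $|\mathcal M-I|+z|D\mathcal M|\leq Cz^{-2\delta}$. By (\ref{unif}) and Proposition \ref{p-est}(3), the part of $M\cap\{z\leq1\}$ over a $y$-interval of length $l\geq1$ has area at most $Cl$. So (\ref{lap}) and (\ref{flux}) give
\begin{equation}\label{weak}
\Big|\int_{z>1}z^\alpha\mathcal M\,Dm\cdot D\psi\Big|\leq Cl\sup|D\psi|
\end{equation}
for every $\psi\in C_c^\infty(\r^2)$ supported over such an interval.

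Suppose that $z^\mu|Dm|$ is unbounded, and let $\chi_T(z)=\min\{z^\mu,Tz^{\delta/2}\}$. The supremum of $\chi_T|Dm|$ on $z\geq1$ is finite by (\ref{unif}), and it tends to infinity with $T$. Choose $(y_T,z_T)$ where at least half of it is attained, and put $\theta_T=|Dm(y_T,z_T)|$. Then $z_T^\mu\theta_T\to\infty$, and so $z_T\to\infty$. The functions
$$v_T(y,z)=\frac{m(y_T+z_Ty,z_Tz)-m(y_T,z_T)}{z_T\theta_T},\qquad z\geq1/z_T,$$
satisfy $|Dv_T(0,1)|=1$ and $|Dv_T|\leq2\max\{z^{-\mu},z^{-\delta/2}\}$. Since $\operatorname{div}(z^\alpha\mathcal M\,Dm)=0$, they subconverge in $C^1_{\rm loc}$ to a solution $v$ of $\mathcal L_0v=0$ with the same two properties.

Apply (\ref{weak}) to $\psi((y-y_T)/z_T,z/z_T)$, with $\psi$ fixed. In the new variables,
$$\Big|\int_{z>1/z_T}z^\alpha\mathcal M\,Dv_T\cdot D\psi\Big|\leq\frac{C}{z_T^{1+\alpha}\theta_T}\longrightarrow0 .$$
As $\mu<1+\alpha$, dominated convergence shows that $v$ satisfies the hypotheses of Lemma \ref{l-liou}. Thus $Dv$ is constant. This is impossible, because $|Dv(0,1)|=1$ and $Dv\to0$ as $z\to\infty$.
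\end{proof}

We translate in $x$ so that $m\to0$. Then $m(\cdot,1)$ and $s(\cdot,1)$ are bounded, and so are $h^\pm(\cdot,1)$. For fixed $t$, the difference $d=h^\pm(y+t,z)-h^\pm(y,z)$ solves a linear elliptic equation without zero order term. It is bounded on $z=1$ independently of $t$, and $|d|\leq C|t|z^{-\delta}$ by (\ref{unif}). The maximum principle for bounded solutions on the strips $1\leq z\leq Z$, with $Z\to\infty$, gives
\begin{equation}\label{osc}
|h^\pm(y+t,z)-h^\pm(y,z)|\leq C\qquad\mbox{for all $y$, $t$ and $z\geq1$}.
\end{equation}
By the interior gradient estimate, $|d_y|\leq C/z$ for $z\geq2$, uniformly in $t$. Since $h^\pm(\cdot,z)$ is bounded, its derivative takes arbitrarily small values. Therefore
\begin{equation}\label{hy}
|h_y^\pm|\leq C/z\qquad(z\geq2).
\end{equation}

\begin{proposition}\label{p-sym}
The function $u$ is even in $x$, and $u_x>0$ for $x>0$.
\end{proposition}

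\begin{proof}
Let $\ell_{\beta,\lambda}$ be the line $x=\lambda+\beta y$, with $|\beta|\leq1$.

{\it Claim.} The $x$-coordinate of the midpoint of a chord of $\ell_{\beta,\lambda}$ is bounded. It tends to zero as the height of the chord tends to infinity. Both statements are uniform in $\beta$, $\lambda$ and the chord.

For heights at most $2$, the boundedness holds because $x$ is bounded on $\{u\leq2\}$. At a height $z\geq2$, the level set of $u$ consists of the two curves $x=h^\pm(y,z)$, of slope at most $1/2$. So the chord joins a point $(h^+(y_1,z),y_1)$ to a point $(h^-(y_2,z),y_2)$, and
$$|y_1-y_2|\leq2s(y_2,z)\leq Cz^{1-\delta}.$$
By (\ref{hy}), twice the $x$-coordinate of the midpoint is $m(y_2,z)+O(z^{-\delta})$. This proves the claim.

The claim has two consequences. First, $u$ is not symmetric about $\ell_{\beta,\lambda}$ unless $\beta=\lambda=0$. Second, the chords whose midpoints lie in a compact subset of $\{x\neq0\}$ have bounded height, and so form a compact set.

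Suppose that $\ell_{0,\lambda}$ has a chord for some $\lambda>0$. After a translation, its midpoint lies on $y=0$. Let $\lambda_0$ be the largest $\lambda$ for which $\ell_{0,\lambda}$ has a chord with midpoint on $y=0$. By Lemma \ref{l-ref}, $\ell_{0,\lambda_1}$ has a chord for some $\lambda_1>\lambda_0$. Its midpoint is not on $y=0$, and without loss of generality it lies in $y>0$. For small $\beta>0$ we have:
\begin{enumerate}
\item The line $\ell_{\beta,\lambda_1}$ has a chord with midpoint in $y>0$, by Lemma \ref{l-ref}.
\item No line $\ell_{\beta,\lambda}$ with $\lambda\geq\lambda_1$ has a chord with midpoint on $y=0$. Otherwise, letting $\beta\to0$ would contradict the choice of $\lambda_0$.
\end{enumerate}
Fix such a $\beta$, and consider the chords of the lines $\ell_{\beta,\lambda}$, $\lambda\geq\lambda_1$, with midpoint in $y\geq0$. Their midpoints satisfy $\lambda_1\leq\lambda+\beta y\leq C$, so these chords form a compact set. It is non-empty by (1). Take an element with the largest $\lambda$. By (2), its midpoint lies in $y>0$. Then Lemma \ref{l-ref} provides an element with a larger $\lambda$, a contradiction.

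The case $\lambda<0$ is analogous. Hence, for each $y$, the only critical point of $u(\cdot,y)$ is $x=0$, and any two points of equal height are symmetric about it. Since $u(\cdot,y)$ tends to infinity at both ends of its domain, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main} and Corollary \ref{c-b}]
By Proposition \ref{p-cone} and Theorem \ref{t-bowl}, either $M$ is a bowl or the results of this section apply. In the second case, Proposition \ref{p-sym} gives the symmetry, the monotonicity and $h^\pm=\pm s/2$. Moreover, $u(0,y)=u(a_y)\leq\rho(y)$ is bounded, so $M$ is not a bowl.

If $\alpha>1$, the increasing function $s(0,z)$ has a finite limit $2b$ by (\ref{sg}). By (\ref{hy}), $s(y,z)\to2b$ for every $y$, so $\Omega=(-b,b)\times\r$. If $\alpha\leq1$, then $g$ is unbounded. By (\ref{sg}) and (\ref{osc}), $h^+(y,z)$ is comparable to $g(z)$ for large $z$, uniformly in $y$. In particular, $\Omega=\r^2$. This proves the theorem.

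A solution of type (2) is not entire if $\alpha>1$. If $\alpha\leq1$, it is bounded on a line, and it grows faster than linearly because $g(z)=o(z)$. This proves the corollary.
\end{proof}

\begin{remark}{\rm
Theorem \ref{t-main} covers every connected singular minimal surface in $\r^3_+$ that is properly embedded in $\r^3$ and has $H\geq0$. Indeed, $\nu>0$ by (\ref{jnu}), because a vertical plane of $\r^3_+$ is not closed in $\r^3$. Since the surface separates $\r^3$, each vertical line meets it at most once.}
\end{remark}

We finish the section with convex graphs and with stable graphs, that is, those for which $-J\geq0$ on compactly supported functions.

\begin{corollary}
A convex proper graph is a bowl or a catenary cylinder. A stable proper graph is a bowl, and there is none if $\alpha<2+2\sqrt2$.
\end{corollary}

\begin{proof}
If $u$ is convex and of type (2), it is bounded on the line $x=0$. Hence it is constant on that line and on all parallel lines.

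Suppose now that $M$ is stable and of type (2), normalized as above. Using the test function $\nu\phi$ and (\ref{jnu}), we obtain
\begin{equation}\label{stab}
\alpha\int_Mz^{\alpha-2}\nu^2\phi^2\leq\int_Mz^\alpha\nu^2|\nabla\phi|^2 .
\end{equation}
Take $\phi=\chi(y/T)\chi(z/Z)$, where $\chi=1$ on $[-1,1]$, $\chi=0$ outside $[-2,2]$, and $T,Z\geq3$.

Lemma \ref{l-bar}(1), centered at $y$ and with $R$ large, together with Harnack's inequality and (\ref{sg}), gives $s(y,2)\geq c$ for all $y$. By (\ref{sup}) and Lemma \ref{l-open}, $\nu\geq c$ for $2\leq z\leq3$. So the left hand side of (\ref{stab}) is at least $cT$.

On each sheet, $\nu=|h_z^\pm|/\sqrt{1+|Dh^\pm|^2}$. Integrating (\ref{heq}) over $[-2T,2T]\times[1,z]$ gives $\int_{-2T}^{2T}z^\alpha\nu\,dy\leq4T+C_Z$ for $1\leq z\leq2Z$, where $C_Z$ does not depend on $T$. Hence the right hand side of (\ref{stab}) is at most $CT/Z+C_Z$. Taking $Z$ large and then $T\to\infty$, we reach a contradiction.

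Finally, if a bowl is stable, so is $\mathcal C$. For $\alpha<2+2\sqrt2$, the roots of (\ref{roots}) with $k=0$ are not real. Then $\mathcal C$ carries a rotational Jacobi field that changes sign infinitely often, so it is unstable.
\end{proof}

\section{Existence of periodic singular minimal graphs}\label{s-per}

We use the following theorem of Crandall and Rabinowitz \cite[Th. 1.7]{cr}. Let $\mathcal F(V,k)$ be a smooth map between Banach spaces, with $k\in\r$ and $\mathcal F(0,k)=0$. Suppose that $D_V\mathcal F(0,k_0)$ is Fredholm of index zero, that its kernel is spanned by $V_0\neq0$, and that $\partial_kD_V\mathcal F(0,k_0)V_0$ is not in its range. Then there is a continuous curve of zeros $(V_\epsilon,k_\epsilon)$ through $(0,k_0)$, with $V_\epsilon=\epsilon V_0+o(\epsilon)$.

\begin{proof}[Proof of Theorem \ref{t-per}]
Let $\gamma(t)=(x(t),0,z(t))$ be the catenary with $\gamma(0)=e_3$, parametrized by arc length. Then $x'=z^{-\alpha}$, $z$ is even, $1\leq z\leq1+|t|$ and $z'\to\pm1$ as $t\to\pm\infty$. Its unit normal is $\mathbf n=(-z',0,x')$. The Jacobi operator of the cylinder over $\gamma$ is $J_0+\partial_y^2$, where
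$$J_0=\partial_t^2+\alpha\frac{z'}{z}\partial_t+\frac{\alpha(\alpha+1)}{z^{2\alpha+2}},\qquad J_0z'=0,\qquad J_0z^{-\alpha}=\alpha z^{-\alpha-2}.$$

The operator $J_0$ is self-adjoint in $L^2(z^\alpha dt)$. It is unitarily equivalent to a Schr\"odinger operator whose potential tends to zero, so its positive spectrum is discrete. If $\chi$ is a cutoff function, then
$$\int z^\alpha\,(\chi z^{-\alpha})\,J_0(\chi z^{-\alpha})\,dt=\int z^{-\alpha}\Big(\frac{\alpha\chi^2}{z^2}-\chi'^2\Big)dt,$$
which is positive when $\chi$ is wide enough. So the top of the spectrum is a simple eigenvalue $k_0^2>0$. Its eigenfunction $\phi$ is even and positive, and it is $O(e^{-k|t|})$ for every $k<k_0$. We normalize it by $\phi(0)=1$.

Let $\eta=k_0/2$. Let $\mathcal E^n$ be the space of functions $v(t,\theta)$ on $\r\times(\r/2\pi\mathbb Z)$ that are even in each variable and satisfy $\cosh(\eta t)\,v\in H^n$. Fix a smooth odd function $\varsigma$ with $\varsigma=1$ for $t\geq1$. For small $(v,\tau)\in\mathcal E^4\times\r$ and $k$ near $k_0$, consider the immersion
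$$\Phi(t,\theta)=\gamma(t)+v(t,\theta)\,\mathbf n(t)+\tau\varsigma(t)\,e_1+\frac\theta k\,e_2,$$
and let $\mathcal F(v,\tau,k)=2H-\alpha\nu/z$ be computed on $\Phi$. This expression is a smooth function of $t$, $\tau$, $k$ and the derivatives of $v$ up to order two, with bounded derivatives. For $|t|\geq1$ it does not depend on $\tau$, and it vanishes when $v=0$. Since $H^2$ is a Banach algebra of bounded functions, $\mathcal F$ is a smooth map into $\mathcal E^2$. Moreover $\mathcal F(0,0,k)=0$, and the derivative in $(v,\tau)$ at this point is
$$\mathcal T_k(v,\tau)=(J_0+k^2\partial_\theta^2)(v-\tau\varsigma z').$$
We check the hypotheses of the bifurcation theorem.

{\it Index.} Consider $\partial_t^2+k_0^2\partial_\theta^2:\mathcal E^4\to\mathcal E^2$. It is an isomorphism on functions with zero mean in $\theta$, because $\eta<k_0$. On functions of $t$ alone it is injective, and its range consists of the functions with zero integral. So its index is $-1$. The other terms of $J_0$ are compact, since their coefficients tend to zero with all derivatives. The additional variable $\tau$ brings the index of $\mathcal T_{k_0}$ to $0$.

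{\it Kernel.} Expand an element of the kernel as $v=\sum_jv_j(t)\cos j\theta$. For $j\geq1$ we have $J_0v_j=j^2k_0^2v_j$. So $v_1$ is a multiple of $\phi$, and $v_j=0$ for $j\geq2$. The even function $f=v_0-\tau\varsigma z'$ satisfies $J_0f=0$. On $t\geq1$, the function $v_0=f+\tau z'$ is an exponentially decaying solution of the same equation. Its weighted Wronskian with $z'$ is constant, hence zero, so $v_0$ vanishes there. Thus $f=-\tau z'$ on $\r$. As $f$ is even and $z'$ is odd, $\tau=0$ and $v_0=0$. The kernel is therefore spanned by $(\phi\cos\theta,0)$.

{\it Transversality.} Integration by parts shows that the range of $\mathcal T_{k_0}$ is orthogonal to $\phi\cos\theta$ in $L^2(z^\alpha dt\,d\theta)$. Hence it does not contain $\partial_k\mathcal T_{k_0}(\phi\cos\theta,0)=-2k_0\phi\cos\theta$.

We obtain zeros of $\mathcal F$ with $v=\epsilon\phi\cos\theta+o(\epsilon)$ in $\mathcal E^4$ and $\tau=o(\epsilon)$. They are smooth by elliptic regularity. It remains to see that they are graphs. The second coordinate of $\Phi$ is $\theta/k_\epsilon$. For small $\epsilon$, the first coordinate satisfies
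$$\partial_t\langle\Phi,e_1\rangle\geq(1+|t|)^{-\alpha}-C|\epsilon|e^{-\eta|t|}>0 .$$
So $\Phi$ parametrizes the graph of a positive function $u_\epsilon$ on $(-b_\epsilon,b_\epsilon)\times\r$, where $b_\epsilon=x(+\infty)+\tau$. The height tends to infinity with $|t|$, so the graph is proper. It is periodic in $y$, and
$$u_\epsilon(0,y)=1+v(0,k_\epsilon y)=1+\epsilon\cos(k_\epsilon y)+o(\epsilon).$$
It is not a bowl, so it is of type (2).
\end{proof}

The ratio between the maximum and the minimum of $u_\epsilon(0,\cdot)$ is $1+2|\epsilon|+o(\epsilon)$. Hence the family contains a continuum of surfaces that are pairwise distinct up to rigid motions and dilations. For $\alpha=1$ they give complete embedded minimal hypersurfaces of $\r^4$ that are periodic deformations of the product of a catenoid and a line.

\end{document}
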